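# A short elementary proof of the sharp fractional Riesz estimate on the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $\|\nabla f\|_p\le \frac{180}{p-1}\|\Delta^{1/p}f\|_p$ for all $1<p\le2$ and all $f:\{-1,1\}^n\to\mathbb C$. The earlier proofs of this dimension-free estimate interpolate analytic families of operators with a BMO endpoint. Ours uses positivity of the heat kernel, Parseval's identity and a dyadic truncation. It also improves the constant from $O((p-1)^{-2})$ to $O((p-1)^{-1})$.

## 1. Introduction

Equip $\{-1,1\}^n$ with the uniform probability measure, with expectation $\mathbb E$ and norms $\|\cdot\|_p$. Let $x^{(j)}$ be $x$ with its $j$-th sign flipped, and put

$$
\sigma_jf(x)=f(x^{(j)}),\qquad D_j=\frac{1-\sigma_j}{2},\qquad \Delta=\sum_{j=1}^nD_j,\qquad |\nabla f|=\Big(\sum_{j=1}^n|D_jf|^2\Big)^{1/2}.
$$

We write $\|\nabla f\|_p$ for the $L_p$ norm of $|\nabla f|$. The $D_j$ are commuting orthogonal projections. The Walsh functions $w_S=\prod_{j\in S}x_j$ form an orthonormal basis with $\Delta w_S=|S|w_S$, and functions of $\Delta$ are defined in this basis.

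**Theorem.** *Let $1<p\le 2$ and $q=p/(p-1)$. For every $n$ and every $f:\{-1,1\}^n\to\mathbb C$,*

$$
\|\nabla f\|_p\le 90\,q\,\|\Delta^{1/p}f\|_p\le\frac{180}{p-1}\,\|\Delta^{1/p}f\|_p .
$$

### Previous results

Lust-Piquard [LP] proved $\|\nabla f\|_p\le C_p\|\Delta^{1/2}f\|_p$ for $2\le p<\infty$, and recorded Lamberton's counterexample for $p<2$. For $1<p<2$, Naor and Schechtman showed that the power of $\Delta$ must be at least $1/p$; see [BL, Lemma 5.5]. The estimate with any power larger than $1/p$ is due to Naor, with proofs by Eskenazis and Ivanisvili [EI, Proposition 43] and by Ivanisvili and Volberg [IV].

The endpoint $1/p$ was settled in September 2026 by two independent papers. These are the only earlier proofs I know of.

- Xu and Zhang [XZ] proved the estimate with an unspecified constant $C_p$. They use the noncommutative semigroup BMO theory of Junge and Mei, together with Stein interpolation.
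- Jiao, Luo, Zanin and Zhou [JLZZ, Theorem 1.1] proved it with constant $C(p-1)^{-2}$, where $C$ is absolute. They lift the dual operator to a two-parameter martingale, prove a product BMO estimate, and apply Stein interpolation. Their interpolation step uses Calderón products and the two-parameter maximal and square function inequalities. They also show that the best constant is at least $c(p-1)^{-1/2}$.

### What is new

The main contribution is the proof, given in full in Sections 2–4. It uses no BMO space, martingale, maximal theorem or analytic family of operators. The deepest result it quotes is the Riesz–Thorin theorem, used once to show that the heat semigroup decays on mean-zero functions.

Since $p-1\le1$, the Theorem contains [JLZZ, Theorem 1.1], and it improves the order of the constant. Section 5 gives the corresponding improvement for higher derivatives and an extension to finite graphs. We do not determine the optimal order of the constant, which lies between $(p-1)^{-1/2}$ and $(p-1)^{-1}$.

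The idea is to pass through the energy $I=\langle Lu,u^{p-1}\rangle$, where $L$ is a small shift of $\Delta$ and $u\ge0$. This energy controls $\|\nabla u\|_p^p$. Since $1/p+1/q=1$, it factors as

$$
I=\langle L^{1/p}u,\;L^{1/q}(u^{p-1})\rangle .
$$

By linearity we may assume $L^{1/p}u\ge0$, so only the *positive part* of the second factor matters. The key step, Lemma 3, bounds the $L_q$ norm of that positive part by $5I^{1/q}$.

The techniques in the three lemmas are classical. Controlling a gradient by $\langle Lu,u^{p-1}\rangle$ goes back to Stein [St], and on graphs to Dungey [D]; see also [CCH]. The level-dependent splitting in Lemma 2 follows Chemin–Xu [CX] and Rumin [R]. The dyadic slicing in Lemma 3 is Maz'ya's truncation method; see [BCLS].

## 2. Setup

For $p=2$ we have $\|\nabla f\|_2=\|\Delta^{1/2}f\|_2$ by Parseval's identity. So fix $1<p<2$. Then $q>2$ and $(p-1)(q-1)=1$. Put

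$$
\varepsilon=\frac1{3q},\qquad L=\Delta+\varepsilon,\qquad A=L^{1/q}.
$$

For real functions write $\langle v,w\rangle=\mathbb E[vw]$. Since the $D_j$ are orthogonal projections,

$$
\langle Lv,w\rangle=\mathbb E\Big[\varepsilon\, vw+\sum_jD_jv\,D_jw\Big].\tag{1}
$$

The heat operator $e^{-t\Delta}=\prod_j\big(\frac{1+e^{-t}}2+\frac{1-e^{-t}}2\sigma_j\big)$ is an average of sign flips. Hence $0\le v\le1$ implies $0\le e^{-tL}v\le1$.

Let $\gamma=1/\Gamma(1/p)$. Then $0<\gamma\le1$, and

$$
L^{-1/p}=\gamma\int_0^\infty t^{1/p-1}e^{-tL}\,dt,\qquad A=\gamma\int_0^\infty\big(1-e^{-s^{-q}L}\big)\,ds.\tag{2}
$$

Both formulas are checked on eigenvalues. For the second, substitute $t=s^{-q}$ and integrate by parts.

We use three positivity properties. The first two follow from (2), and the third from (1).

- **(P1)** If $g\ge0$, then $L^{-1/p}g\ge0$.
- **(P2)** If $v\ge0$ and $v(x)=0$, then $Av(x)\le0$.
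- **(P3)** If $v$ and $w$ are nonnegative, nondecreasing functions of the same function $\phi$, then $\langle Lv,w\rangle\ge0$.

## 3. Three lemmas

**Lemma 1.** *If $u\ge0$, then $\varepsilon\|\nabla u\|_p^p\le\langle Lu,u^{p-1}\rangle$.*

*Proof.* By (1), it suffices to prove the pointwise inequality

$$
\varepsilon|\nabla u|^p\le\varepsilon u^p+\sum_jD_ju\,D_j(u^{p-1}).
$$

Every term on the right is nonnegative. Fix $x$ and let $r=|\nabla u|(x)$. If $r\le u(x)$, the first term suffices.

Otherwise $u(x)$ and all the values $u(x^{(j)})=u(x)-2D_ju(x)$ lie in $[0,3r]$. On $(0,3r]$ the derivative of $s\mapsto s^{p-1}$ is at least $(p-1)(3r)^{p-2}$. So at $x$,

$$
\sum_jD_ju\,D_j(u^{p-1})\ge(p-1)(3r)^{p-2}r^2\ge\frac{p-1}{3}\,r^p\ge\varepsilon r^p.\qquad\blacksquare
$$

**Lemma 2.** *If $a>0$ and $0\le v\le a$, then $\|Av\|_q^q\le(q-1)^2a^{q-2}\langle Lv,v\rangle$.*

*Proof.* By homogeneity take $a=1$. For $\lambda>0$, split the integral for $Av$ in (2) at $s=\lambda$. Since $|v-e^{-tL}v|\le1$ for all $t$, the part over $(0,\lambda)$ has absolute value at most $\lambda$. Therefore

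$$
(|Av|-\lambda)_+\le|m_\lambda(L)v|,\qquad\text{where}\quad m_\lambda(\mu)=\gamma\int_\lambda^\infty\big(1-e^{-s^{-q}\mu}\big)\,ds.\tag{3}
$$

For $\mu>0$ we have $0\le m_\lambda(\mu)\le\min\{\mu^{1/q},\,\mu\lambda^{1-q}\}$. The first bound comes from extending the integral to $(0,\infty)$, and the second from $1-e^{-y}\le y$ and $q>2$. Using the first bound for $\lambda<\mu^{1/q}$ and the second for $\lambda>\mu^{1/q}$ gives

$$
\int_0^\infty m_\lambda(\mu)^2\lambda^{q-3}\,d\lambda\le\frac{\mu}{q-2}+\frac{\mu}{q}=\frac{2(q-1)}{q(q-2)}\,\mu .
$$

Also, for $y\ge0$,

$$
\int_0^\infty(y-\lambda)_+^2\,\lambda^{q-3}\,d\lambda=\frac{2\,y^q}{q(q-1)(q-2)}.
$$

Square the inequality in (3), take expectations, and integrate against $\lambda^{q-3}\,d\lambda$. By Parseval's identity,

$$
\frac{2\,\|Av\|_q^q}{q(q-1)(q-2)}\le\sum_S\langle v,w_S\rangle^2\int_0^\infty m_\lambda(|S|+\varepsilon)^2\lambda^{q-3}\,d\lambda\le\frac{2(q-1)}{q(q-2)}\,\langle Lv,v\rangle.\qquad\blacksquare
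$$

**Lemma 3.** *If $\phi\ge0$, then $\|(A\phi)_+\|_q\le5\,\langle L\phi,\phi^{q-1}\rangle^{1/q}$.*

*Proof.* Define

$$
\phi_k=\min\{(\phi-2^k)_+,\,2^k\}\quad(k\in\mathbb Z),\qquad H=\sup_k|A\phi_k|.
$$

Then $0\le\phi_k\le2^k$, $\phi_k=0$ for large $k$, and $\sum_k\phi_k=\phi$. The series converges absolutely in a finite-dimensional space, so linear maps may be applied term by term.

*Step 1: $A\phi\le3H$ pointwise.* If $\phi(x)=0$, then $A\phi(x)\le0$ by (P2). Otherwise choose $m$ with $2^m\le\phi(x)<2^{m+1}$.

- For $k>m$ we have $\phi_k(x)=0$, so $A\phi_k(x)\le0$ by (P2).
- For $k=m$ we use $A\phi_m(x)\le H(x)$.
- For $k<m$, the functions $2^{-k}\phi_k=\min\{(2^{-k}\phi-1)_+,1\}$ are nonincreasing in $k$, and all equal $1$ at $x$. Thus $\phi_k-2^{k-m+1}\phi_{m-1}$ is nonnegative and vanishes at $x$. By (P2),
$$
A\phi_k(x)\le2^{k-m+1}A\phi_{m-1}(x)\le2^{k-m+1}H(x).
$$

Since $\sum_{k<m}2^{k-m+1}=2$, summing over $k$ gives $A\phi(x)\le3H(x)$.

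*Step 2: the norm of $H$.* The difference $\phi^{q-1}-(q-1)2^{k(q-2)}\phi_k$ is a nonnegative, nondecreasing function of $\phi$. Indeed, it vanishes at $\phi=0$, and the derivative of $s^{q-1}$ is at least $(q-1)2^{k(q-2)}$ on $[2^k,2^{k+1}]$. By (P3),

$$
(q-1)2^{k(q-2)}\langle L\phi_k,\phi_k\rangle\le\langle L\phi_k,\phi^{q-1}\rangle .
$$

Combining this with Lemma 2 for $v=\phi_k$ and $a=2^k$, we get

$$
\|H\|_q^q\le\sum_k\|A\phi_k\|_q^q\le(q-1)\sum_k\langle L\phi_k,\phi^{q-1}\rangle=(q-1)\langle L\phi,\phi^{q-1}\rangle .
$$

The lemma follows from Step 1, because $3(q-1)^{1/q}\le3e^{1/e}<5$. $\blacksquare$

## 4. Proof of the Theorem

**The estimate for $L$.** Let $g\ge0$ and $u=L^{-1/p}g$. By (P1), $u\ge0$. Put $\phi=u^{p-1}$, so that $u=\phi^{q-1}$, and let

$$
I=\langle Lu,u^{p-1}\rangle=\langle L\phi,\phi^{q-1}\rangle .
$$

We have $Lu=Ag$, and $A$ is self-adjoint. Since $g\ge0$, Hölder's inequality and Lemma 3 give

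$$
I=\langle g,A\phi\rangle\le\|g\|_p\,\|(A\phi)_+\|_q\le5\,\|g\|_p\,I^{1/q}.
$$

Hence $I^{1/p}\le5\|g\|_p$, and Lemma 1 yields

$$
\|\nabla L^{-1/p}g\|_p\le5\,\varepsilon^{-1/p}\|g\|_p .
$$

Any complex $g$ can be written as $g_1-g_2+ig_3-ig_4$ with $0\le g_l\le|g|$. By the triangle inequality, every complex $f$ therefore satisfies

$$
\|\nabla f\|_p\le20\,\varepsilon^{-1/p}\,\|L^{1/p}f\|_p.\tag{4}
$$

**Removing the shift.** Adding a constant to $f$ changes neither $\nabla f$ nor $\Delta^{1/p}f$, so assume $\mathbb Ef=0$.

The operator $e^{-t\Delta}-\mathbb E$ has norm at most $2$ on $L_1$ and at most $e^{-t}$ on $L_2$. By the Riesz–Thorin theorem, its norm on $L_p$ is at most $2^{1-2/q}e^{-2t/q}\le2e^{-2t/q}$. Since $L^{-1}=\int_0^\infty e^{-\varepsilon t}e^{-t\Delta}\,dt$, on the mean-zero subspace of $L_p$ we have

$$
\|\varepsilon L^{-1}\|\le\varepsilon\int_0^\infty2e^{-2t/q}\,dt=\varepsilon q=\frac13 .
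$$

On this subspace, the identity $\Delta=(1-\varepsilon L^{-1})L$ gives $L^{1/p}=(1-\varepsilon L^{-1})^{-1/p}\Delta^{1/p}$. The power series of $(1-z)^{-1/p}$ has nonnegative coefficients, so

$$
\|L^{1/p}f\|_p\le(3/2)^{1/p}\|\Delta^{1/p}f\|_p .
$$

Inserting this into (4), we obtain

$$
\|\nabla f\|_p\le20\Big(\frac{9q}{2}\Big)^{1/p}\|\Delta^{1/p}f\|_p\le90\,q\,\|\Delta^{1/p}f\|_p .
$$

Finally, $q\le2/(p-1)$. $\blacksquare$

## 5. Complements

### Higher derivatives

Let $|\nabla^kf|^2=\sum_{j_1,\dots,j_k}|D_{j_1}\cdots D_{j_k}f|^2$. The following improves the constant $c_k(p-1)^{-2k}$ of [JLZZ, Theorem 1.2]. The deduction is the same standard randomization used there.

**Corollary.** *For $1<p\le2$ and $k\ge1$, we have $\|\nabla^kf\|_p\le(128\,q)^k\|\Delta^{k/p}f\|_p$.*

*Proof.* For vectors $a_l$ in a Hilbert space and independent uniform signs $r_l$, the Khintchine–Kahane inequality [LO] states that $(\sum_l|a_l|^2)^{1/2}\le\sqrt2\,\mathbb E_r|\sum_lr_la_l|$. For any finite family of functions $f_l$, this inequality, the Theorem and Jensen's inequality give

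$$
\begin{aligned}
\mathbb E\Big(\sum_l|\nabla f_l|^2\Big)^{p/2}
&\le2^{p/2}\,\mathbb E_r\Big\|\nabla\sum_lr_lf_l\Big\|_p^p\\
&\le(128q)^p\,\mathbb E_r\Big\|\sum_lr_l\Delta^{1/p}f_l\Big\|_p^p
\le(128q)^p\,\mathbb E\Big(\sum_l|\Delta^{1/p}f_l|^2\Big)^{p/2}.
\end{aligned}
$$

Take the $f_l$ to be the components of $\nabla^{k-1}f$. Since each $D_j$ commutes with $\Delta$, we get $\|\nabla^kf\|_p\le128q\,\|\nabla^{k-1}\Delta^{1/p}f\|_p$. Now iterate. $\blacksquare$

### Sharpness of the exponents

For completeness we recall the known example [BL, JLZZ]. Let $f$ be the indicator of the point $(1,\dots,1)$. At a point with exactly $k$ negative coordinates, the mixed derivative in those $k$ directions has modulus $2^{-k}$. Hence

$$
\|\nabla^kf\|_p\ge2^{-k}\binom nk^{1/p}\|f\|_p ,
$$

even if only distinct indices are counted.

On the other hand, $\Delta=\frac n2(1-T)$, where $T=\frac1n\sum_j\sigma_j$ is a contraction on $L_p$. For $\beta>0$ the Taylor coefficients of $(1-z)^\beta$ are absolutely summable, so $\|\Delta^\beta f\|_p\le C_\beta n^\beta\|f\|_p$. A dimension-free bound $\|\nabla^kf\|_p\le C\|\Delta^\beta f\|_p$ therefore forces $\beta\ge k/p$.

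### Finite graphs

The proof of the Theorem does not need the product structure of the cube. On a finite connected graph with the uniform measure, set

$$
\Delta f(x)=\frac12\sum_{y\sim x}\big(f(x)-f(y)\big),\qquad|\nabla f|^2(x)=\frac14\sum_{y\sim x}|f(x)-f(y)|^2 .
$$

Suppose that the nonzero eigenvalues of $\Delta$ are at least $\delta$, where $0<\delta\le1$, and take $\varepsilon=\delta/(3q)$.

The matrix $e^{-t\Delta}$ is symmetric and stochastic, and (1) holds with the sum taken over neighbours. So Lemmas 1–3 and (4) hold with the same proofs, using an eigenbasis of $\Delta$ in place of the Walsh basis. In the last step the decay bound becomes $2e^{-2\delta t/q}$, which again gives $\|\varepsilon L^{-1}\|\le1/3$. Thus

$$
\|\nabla f\|_p\le90\,q\,\delta^{-1/p}\,\|\Delta^{1/p}f\|_p\qquad(1<p\le2),
$$

with no dependence on the number of vertices or on their degrees.
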